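# Prescribing the strong stable manifold of a flexible periodic point: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Shinohara proved that an $\varepsilon$-perturbation near an $\varepsilon$-flexible periodic orbit can give it an eigenvalue $1$, keep it attracting, and put its strong stable manifold in any prescribed position within its isotopy class. We prove this using one cut-off estimate and a connectedness argument.

## 1. The theorem, previous work, and what is new

Let $f$ be a $C^1$ diffeomorphism of a Riemannian surface $M$, and let $p$ be a periodic point with orbit $\mathcal O$ and period $n$. The space $E=T_{\mathcal O}M$ is a disjoint union of $n$ Euclidean planes, whose origins we identify with $\mathcal O$.

A *cocycle* is a map $B:E\to E$ sending each $T_xM$ to $T_{f(x)}M$ by a linear isomorphism. Operator norms are maxima over the $n$ planes. The *eigenvalues* of $B$ are those of $B^n|T_pM$, and $B$ is *contracting* if both have modulus less than $1$.

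Following [BS], $p$ is *$\varepsilon$-flexible* if there is a continuous path of cocycles $(A_t)_{t\in[-1,1]}$ of diameter less than $\varepsilon$, with $A_0=Df|E$, such that:

- $A_{-1}^n=\lambda I$ with $0<\lambda<1$;
- for $-1<t<1$, $A_t$ has two distinct eigenvalues in $(0,1)$;
- $A_1$ has eigenvalues $\mu\in(0,1)$ and $1$.

Let $\Omega$ be the basin of $\mathcal O$. The orbit space $T=(\Omega\setminus\mathcal O)/f$ is a torus, with projection $\pi$. The punctured strong stable manifold of $p$ projects to a pair $\gamma$ of disjoint closed curves. For the perturbations considered below, the new orbit space is identified with $T$ by matching orbits that have the same remote past. This is the standard identification of [BS], recalled in §2.

**Theorem** ([BS, Theorem 1]). *Let $p$ be $\varepsilon$-flexible, let $\sigma\subset T$ be a pair of disjoint embedded $C^1$ curves isotopic to $\gamma$, and let $N$ be a neighbourhood of $\mathcal O$. There is a diffeomorphism $h$, $\varepsilon$-close to $f$ in the $C^1$ sense and equal to $f$ on $\mathcal O$ and outside $N$, such that:*

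1. *$p$ is an attracting periodic point of $h$, with eigenvalues $\mu\in(0,1)$ and $1$;*
2. *$p$ has the same basin for $h$ as for $f$. In particular, this basin contains any attracting periodic disc $D\subset W^s(p,f)$;*
3. *$W^{ss}(p,h)\setminus\{p\}$ projects onto $\sigma$.*

This is the main theorem of [BS]. That paper's results on the abundance of flexible points are logically independent of it and are not treated here.

### Previous work

The only proof I know is that of [BS, §§2–4], although I could not search the literature. It has four parts:

- It realizes the path $A_t$ by maps $x\mapsto A_{\theta(|x|)}x$, with estimates on iterates to prove contraction.
- It introduces retardable cocycles to insert many homothetic fundamental domains.
- It uses the fragmentation lemma to split a torus diffeomorphism into pieces of small support, and lifts these to separate domains.
- It controls the isotopy class of the strong stable curves through isotopies of nonlinear cocycles.

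I keep the itinerary of [BS], from $A_0$ to $A_{-1}$ and then to $A_1$. I also keep its use of scale invariance at a homothety, which goes back to [BD] and [BCVW]. The cut-off below is the one in Franks' lemma [F]. Following a path of derivatives in small steps while preserving a strong stable manifold is an idea of Gourmelon [G]. No result of these papers is used.

### What is new

The proof keeps track of a map together with an invariant curve, and alters their germs at $\mathcal O$ without moving the distant part of the curve. Two short lemmas replace the four parts above.

- **Attainable germs form an open and closed set** (Lemma 2). This replaces the radial realization and its estimates. The curve is carried along exactly, so continuous dependence of invariant manifolds is not needed.
- **At a homothety, the curve can be straightened by conjugation** (Lemma 3). We cut off maps that commute with the homothety. These maps need no condition on their supports, so the fragmentation lemma and retardable cocycles disappear. It suffices to subdivide an isotopy in time.

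The passage to the eigenvalue $1$, which [BS] only sketches, is done by an explicit formula.

Besides calculus and lifting to covering spaces, we use two classical facts. Both are also used in [BS].

**(F1) Strong stable manifolds** [HPS]. For a periodic sink with eigenvalues $0<\mu_1<\mu_2<1$, the strong stable manifold is invariant. Near each point of the orbit, it is a $C^1$ arc tangent to the eigenline of $\mu_1$.

**(F2) Isotopic curve systems are ambient isotopic** ([H, Ch. 8], with [E] if the isotopy is only topological). There is a path $(\psi_s)_{s\in[0,1]}$ of diffeomorphisms of $T$, continuous in the $C^1$ topology, with $\psi_0=\mathrm{id}$ and $\psi_1(\sigma)=\gamma$.

## 2. Set-up

A *line field* is a union of $n$ lines through the origins of $E$, one in each plane. For $t\in(-1,1]$, let $L_t$ be the $A_t$-invariant line field of the smaller eigenvalue. It depends continuously on $t$.

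By (F1), we can identify neighbourhoods of $\mathcal O$ in $M$ and $E$ by $C^1$ charts, tangent to the identity at $\mathcal O$, in which $W^{ss}(\mathcal O,f)$ coincides with $L_0$.

A *ball* is a set $\{x\in E:|x|_*\le a\}$, where $a>0$ and $|\cdot|_*$ is a norm on each plane. A contracting cocycle $B$ has operator norm less than $1$ for the *adapted norm* $\sum_{k\ge0}|B^kx|$.

Fix $\varepsilon'$ with $\max_t\|A_t-A_0\|<\varepsilon'<\varepsilon$. Let $U\subset N$ be a small ball for the norm adapted to $A_0$, so that $f(U)\subset U$. Call a $C^1$ diffeomorphism $g$ of $M$ *admissible* if:

- **(A1)** $g=f$ on $\mathcal O$ and outside $U$;
- **(A2)** $\|Dg-A_0\|<\varepsilon'$ on $U$, in our charts;
- **(A3)** $\bigcap_{k\ge0}g^k(U)=\mathcal O$.

By (A1), $g(U)=f(U)\subset U$, and $g$ sends each component of $U$ into the next. As $U$ shrinks, (A1) and (A2) bound the $C^1$ distance from $g$ to $f$ by $\varepsilon'+o(1)$, uniformly in $g$. Indeed, $Df$ is continuous and the charts are tangent to the identity. We fix $U$ so small that $f$ is admissible and every admissible map is $\varepsilon$-close to $f$.

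**Orbit spaces.** Let $g$ be admissible. By (A3), $\mathcal O$ is attracting. Forward orbits of $f$ and $g$ agree until they enter $U$, so each point of $\mathcal O$ has the same basin for both maps.

For $x\in\Omega\setminus\mathcal O$, put
$$\pi_g(x)=\pi(g^{-k}x),\qquad\text{for any }k\ge0\text{ with }g^{-k}x\notin U.$$
Such a $k$ exists by (A3). Its choice is irrelevant, because $g^{-1}$ and $f^{-1}$ agree on $\Omega\setminus U$ and map this set into itself. The map $\pi_g$ is a local $C^1$ diffeomorphism onto $T$ whose fibres are the $g$-orbits. It induces the standard identification of orbit spaces.

An *admissible pair* $(g,W)$ consists of an admissible $g$ and a set $W\subset\Omega$ with $g(W)=W$. Its *trace* is
$$\pi_g(W\setminus\mathcal O)=\pi(W\setminus U).$$
In particular, **the trace depends only on $W\setminus U$.**

**Attraction test.** *Let $g$ be admissible. Let $g'$ be a diffeomorphism equal to $g$ on $\mathcal O$ and outside a ball $V\subset U$ of a norm $|\cdot|_*$. If $|g'(x)|_*<|x|_*$ on $V\setminus\mathcal O$, then $g'$ satisfies (A3).*

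To see this, choose $k$ with $g^k(U)\subset V$. Orbits of $g$ and $g'$ agree until they enter $V$, and $g'(V)\subset V$, so $g'^k(U)\subset V$. Hence $Z=\bigcap_{j\ge0}g'^j(U)$ is a compact subset of $V$ with $g'(Z)=Z$. If $|\cdot|_*$ had a positive maximum on $Z$, the preimage of a maximizing point would have larger norm. So $Z=\mathcal O$.

## 3. One cut-off and two moves

Let $0<\delta\le1/6$. A *$\delta$-germ* is a continuous map $\Phi$ from a neighbourhood of $\mathcal O$ to $E$ that fixes each point of $\mathcal O$ and is $C^1$ off $\mathcal O$, with $\|D\Phi-I\|\le\delta$. It need not be differentiable at $\mathcal O$.

Fix a smooth $\rho:[0,\infty)\to[0,1]$ with $\rho=1$ near $0$, $\rho=0$ on $[1,\infty)$, and $|\rho'|\le2$. For small $r>0$, put
$$\Phi_r(x)=x+\rho(|x|/r)\,(\Phi(x)-x).$$
Integration along rays gives $|\Phi(x)-x|\le\delta|x|$. Therefore
$$\|D\Phi_r-I\|\le3\delta\quad\text{off }\mathcal O,\text{ independently of }r.\tag{1}$$

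Thus $\Phi_r-I$ is $\frac12$-Lipschitz on each plane, so $\Phi_r$ is a homeomorphism and is a $C^1$ diffeomorphism off $\mathcal O$. It equals $\Phi$ near $\mathcal O$ and the identity for $|x|\ge r$. We extend it to $M$ by the identity.

If $\Phi$ preserves a line field $L$ near $\mathcal O$, then $\Phi_r(L)=L$ for small $r$. Indeed, $\Phi_r$ maps each line into itself and is the identity outside a segment.

We use two *moves* on an admissible pair $(g,W)$.

- **Composition:** $(g,W)\mapsto(g\circ\Phi_r,\;W)$. This is allowed when, near $\mathcal O$, the set $W$ is a line field preserved by $\Phi$.
- **Conjugation:** $(g,W)\mapsto(\Phi_r\circ g\circ\Phi_r^{-1},\;\Phi_r(W))$.

For small $r$, in both cases the new set is invariant under the new map and agrees with $W$ outside $U$.

Let $\mathcal C$ be the set of contracting cocycles $B$ with $\|B-A_0\|<\varepsilon'$.

**Lemma 1.** *For each $B\in\mathcal C$ there is $\delta=\delta(B)\in(0,1/6]$ with the following property. Let $(g,W)$ be an admissible pair with $\|Dg-B\|<\delta$ on $\mathcal O$. Apply either move, with a $\delta$-germ and with $r$ sufficiently small. If the new map coincides with a cocycle near $\mathcal O$, then the new pair is admissible and has the same trace.*

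*Proof.* The new map $g'$ is a homeomorphism, a $C^1$ diffeomorphism off $\mathcal O$, and a cocycle near $\mathcal O$. It is therefore a $C^1$ diffeomorphism.

Let $|\cdot|_*$ be adapted to $B$. Choose a ball $V\subset U$ of this norm on which $\|Dg-B\|<\delta$. For small $r$, we have $\Phi_r(V)=V$ and $g'=g$ outside $V$, so (A1) holds. By (1) and the chain rule,
$$\|Dg'-B\|\le C\delta\quad\text{on }V,$$
where $C$ depends only on $\|B\|$.

For $\delta$ small in terms of $B$ alone, this gives (A2) and $\sup_V\|Dg'\|_*<1$. The components of $V$ are convex, so $|g'(x)|_*<|x|_*$ on $V\setminus\mathcal O$. The attraction test gives (A3). The trace is unchanged because $W\setminus U$ is unchanged. ∎

Since $\delta$ does not depend on $g$, the lemma can be applied any finite number of times, at smaller and smaller scales, without accumulating errors.

## 4. Attainable germs

Let $\mathcal P$ be the space of pairs $(B,L)$, where $B\in\mathcal C$ and $L$ is a $B$-invariant line field. For $\tau\subset T$, let $\mathcal P(\tau)$ be the set of $(B,L)\in\mathcal P$ such that some admissible pair with trace $\tau$ coincides with $(B,L)$ near $\mathcal O$.

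**Lemma 2.** *$\mathcal P(\tau)$ is open and closed in $\mathcal P$.*

*Proof.* Fix $(B_*,L_*)\in\mathcal P$ and put $\delta=\delta(B_*)$. Let $(B,L)$ and $(B',L')$ be any two points of a small neighbourhood $\mathcal N$ of $(B_*,L_*)$. Let $R$ act on each plane by the small rotation taking $L$ to $L'$, and put
$$\Phi=B^{-1}R^{-1}B'R.$$
Then $\Phi(L)=L$. If $\mathcal N$ is small enough, $R$ and $\Phi$ are $\delta$-germs, and both $B$ and $R^{-1}B'R$ are at distance less than $\delta$ from $B_*$.

Suppose an admissible pair with trace $\tau$ has germ $(B,L)$. Apply composition using $\Phi$, then conjugation using $R$. The germ changes as follows:
$$(B,L)\longmapsto(R^{-1}B'R,\,L)\longmapsto(B',L').$$
By Lemma 1, $(B',L')\in\mathcal P(\tau)$. Hence $\mathcal N$ is either contained in $\mathcal P(\tau)$ or disjoint from it. ∎

**Lemma 3.** *If $(B,L)\in\mathcal P(\gamma)$ and $B^n=\lambda I$, then $(B,L)\in\mathcal P(\sigma)$.*

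*Proof.* Take an admissible pair $(g,W)$ with germ $(B,L)$ and trace $\gamma$. The maps $g$ and $B$ agree on a small forward-invariant ball. Every $g$-orbit in $\Omega$ and every $B$-orbit enters this ball, so their punctured orbit spaces coincide. This gives a $C^1$ covering
$$q:E\setminus\mathcal O\to T$$
that equals $\pi_g$ near $\mathcal O$ and whose fibres are the $B$-orbits. We have $q^{-1}(\gamma)=L\setminus\mathcal O$, since these sets are $B$-invariant and agree near $\mathcal O$.

Put
$$W'=\mathcal O\cup\pi_g^{-1}(\sigma),\qquad S=\mathcal O\cup q^{-1}(\sigma).$$
The pair $(g,W')$ is admissible, with trace $\sigma$ and germ $(B,S)$. It remains to straighten $S$.

Lift the isotopy $\psi_s$ of (F2) through $q$ to an isotopy $\Psi_s$ of $E\setminus\mathcal O$ with $\Psi_0=\mathrm{id}$. By uniqueness of lifts, $\Psi_s$ commutes with $B$, and hence with $B^n=\lambda I$. Thus
$$\Psi_s(\lambda x)=\lambda\Psi_s(x),\qquad D\Psi_s(\lambda x)=D\Psi_s(x).$$
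By the first identity, $\Psi_s$ extends to a homeomorphism of $E$ fixing each point of $\mathcal O$. Since $\psi_1(\sigma)=\gamma$, we have $\Psi_1(S)=L$.

By the second identity, $D\Psi_s$ is determined by its values on the compact set $\{\lambda\le|x|\le1\}$. Uniform continuity therefore gives an integer $m$ such that
$$\|D\Psi_{s'}(x)\,D\Psi_s(x)^{-1}-I\|\le\delta(B)\qquad\text{for all }x\notin\mathcal O\text{ and }|s-s'|\le1/m.$$
So the maps
$$\Psi_{j/m}\circ\Psi_{(j-1)/m}^{-1},\qquad j=1,\dots,m,$$
are $\delta(B)$-germs that commute with $B$.

Starting from $(g,W')$, apply the conjugation move with each of these germs in turn. After $j$ moves, the germ of the pair is $(B,\Psi_{j/m}(S))$. The germ of the map is always $B$, so Lemma 1 applies at every step. The last pair is admissible, with trace $\sigma$ and germ $(B,L)$. ∎

## 5. Proof of the theorem

### Step 1. Prescribing the trace

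Choose $\eta\in(0,1/3)$ such that
$$\|A_t-A_0\|+2\eta\|A_t\|<\varepsilon'\quad\text{for all }t.\tag{2}$$
Put $B_t=A_t$ for $t\le0$, and $B_t=(1-\eta t)A_t$ for $t\ge0$. Every $B_t$ lies in $\mathcal C$.

Let $X$ be the closure in $\mathcal P$ of $\{(B_t,L_t):-1<t\le1\}$. Then $X$ is connected. The space of line fields is compact, so $L_t$ has an accumulation point $L$ as $t\to-1$. This line field is $A_{-1}$-invariant, and $(A_{-1},L)\in X$.

Near $\mathcal O$, the map $f^{-1}\circ A_0$ is $C^1$, is tangent to the identity at $\mathcal O$, and preserves $L_0$. On a small enough neighbourhood it is thus a $\delta(A_0)$-germ. Use it to apply the composition move to $(f,W^{ss}(\mathcal O,f))$. Lemma 1 gives $(A_0,L_0)\in\mathcal P(\gamma)$.

By Lemma 2, $X\subset\mathcal P(\gamma)$. By Lemma 3, $(A_{-1},L)\in\mathcal P(\sigma)$. By Lemma 2 again, $X\subset\mathcal P(\sigma)$. Taking $t=1$, we obtain an admissible pair $(g,W)$ with trace $\sigma$ and germ $((1-\eta)A_1,L_1)$.

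### Step 2. Creating the eigenvalue 1

Since $A_1$ has eigenvalues $\mu$ and $1$, its positive powers are bounded. Hence
$$|x|_*=\sup_{k\ge0}|A_1^kx|$$
is a norm on each plane, and $|A_1x|_*\le|x|_*$. Choose a ball $V\subset U$ of this norm on which $(g,W)$ coincides with $((1-\eta)A_1,L_1)$. Choose $r$ with $\{|x|\le r\}\subset\operatorname{int}V$, and put
$$b(x)=\bigl(\max\{0,\,1-|x|^2/r^2\}\bigr)^2,\qquad K(x)=x+\frac{\eta}{1-\eta}\,b(x)\,x.$$

The function $b$ is $C^1$, takes values in $[0,1]$, equals $1$ exactly on $\mathcal O$, and satisfies $|x|\,\|Db(x)\|\le1$. So $\|DK-I\|\le2\eta/(1-\eta)<1$. Hence $K$ is a $C^1$ diffeomorphism supported in $V$, and it preserves every line field.

Set $h=g\circ K$. Then $h(W)=W$, $h=g$ outside $V$, and
$$h(x)=\bigl(1-\eta+\eta b(x)\bigr)A_1x\quad\text{on }V.\tag{3}$$

Condition (A1) is clear. Formula (3) gives $\|Dh-A_1\|\le2\eta\|A_1\|$ on $V$, so (A2) follows from (2). It also gives $|h(x)|_*<|x|_*$ on $V\setminus\mathcal O$, so (A3) follows from the attraction test.

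Thus $(h,W)$ is an admissible pair with trace $\sigma$. By §2, $h$ is an $\varepsilon$-perturbation of $f$ supported in $N$, and $p$ is attracting with unchanged basin. By (3), $Dh=A_1$ along $\mathcal O$. This proves conclusions 1 and 2.

### Step 3. Identifying the strong stable manifold

For $x\in V$, formula (3) gives
$$h^k(x)=c_0\cdots c_{k-1}\,A_1^kx,\qquad c_j=1-\eta+\eta\, b(h^jx)\in(0,1].$$
Since $h^j(x)\to\mathcal O$, we have $c_j\to1$.

If $x\in L_1$, then $|h^{kn}(x)|\le\mu^k|x|$, so $x$ lies in the strong stable manifold. If $x\notin L_1$, then $|A_1^kx|$ is bounded away from $0$. In that case $|h^k(x)|^{1/k}\to1$, so the convergence is not exponential and $x$ is not in the strong stable manifold. Therefore
$$W^{ss}(\mathcal O,h)\cap V=L_1\cap V=W\cap V.$$

Both $W^{ss}(\mathcal O,h)$ and $W$ are $h$-invariant subsets of $\Omega$, and every orbit in $\Omega$ enters $V$. Hence $W^{ss}(\mathcal O,h)=W$. This set is the union of the iterates of $W^{ss}(p,h)$, so $W^{ss}(p,h)\setminus\{p\}$ projects onto the trace $\sigma$. This proves conclusion 3. ∎
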